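\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}

\begin{center}
{\LARGE\bf Sharp Bounds on the High-Energy Part\\[1ex]
of the Drell-Hearn-Gerasimov Sum-Rule}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We find the exact range of the high-energy Drell-Hearn-Gerasimov integral
allowed by data at $n$ energies. The result holds for any superposition of
Regge poles and cuts below a given intercept whose spectrum changes sign fewer
than $n$ times. One further energy accommodates a pomeron-pomeron cut of any
size. We correct a factor of two in the most precise existing estimate, show
that luminosity is a poor substitute for energy, and give the bounds which a
polarized collider would set.
\end{abstract}

\noindent
Let $\sigma_A$ and $\sigma_P$ be the total cross-sections for a real photon on a
proton with the two spins anti-parallel and parallel. The Drell-Hearn-Gerasimov
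(DHG) sum-rule~\cite{dhg} (reviewed in~\cite{helbing}) states that
\begin{equation}
\int_{\nu_{th}}^{\infty}\frac{d\nu}{\nu}\,(\sigma_A-\sigma_P)
=-\frac{2\pi^2\alpha\kappa^2}{m^2}=-205\,\mu{\rm b},
\end{equation}
where $m$ and $\kappa$ are the mass and anomalous magnetic moment of the proton,
$\nu$ is the LAB photon energy and $s=2m\nu+m^2$.

Experiments at MAMI and ELSA give $-226\pm5\pm12\,\mu$b for the integral up to
$\sqrt s=2.5$~GeV~\cite{helbing,dutz}. The region $\nu\le1.4$~GeV has recently
been remeasured~\cite{a2}, and an experiment at JLab is to reach
$\sqrt s\simeq4.8$~GeV~\cite{jlab}. The rest of the integral is taken from Regge
fits. These have given $25\pm10\,\mu$b~\cite{bb} and $15\pm10\,\mu$b~\cite{helbing}
above 2.5~GeV, and $26\pm7\,\mu$b~\cite{bt} above 2~GeV. The most precise value
known to us is the $15\pm2\,\mu$b above 2.5~GeV of Bass, Skurzok and
Moskal~\cite{bsm}, who fit a single power of $s$. Bass, Brisudov\'a and
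De~Roeck~\cite{bbd} studied the sensitivity of polarized HERA to four sample
Regge behaviours. They remarked that a null signal would bound the Regge part of
the integral (see also~\cite{bd}). All of these analyses fix the functional form
in advance.

In this note we derive the best possible bounds when the number of Regge
exchanges, their residues and their positions within a given range are all
unknown. We then apply these bounds to the low $Q^2$ data. Finally, we work out
what a zero-result at a polarized collider would imply.

The Regge form considered in~\cite{bbd}, following~\cite{regge}, is
\begin{equation}
\sigma_A-\sigma_P\sim N_3s^{\alpha_{a_1}-1}+N_0s^{\alpha_{f_1}-1}
+N_g\frac{\ell}{s}+\frac{N_{PP}}{\ell^2},\qquad \ell=\ln\frac{s}{\mu^2},
\label{regge}
\end{equation}
with $\mu=0.5$~GeV. The terms describe $a_1$ exchange, $f_1$ exchange, two gluon
exchange and a possible pomeron-pomeron cut. We replace Equ.(\ref{regge}) by
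\begin{equation}
f(\ell)\equiv\sigma_A-\sigma_P=\int_a^b d\rho(\lambda)\,e^{-\lambda\ell}
+\frac{N_{PP}}{\ell^2},\qquad 0<a<b\le\infty .
\label{spec}
\end{equation}
Here $1-\lambda$ is the intercept. The spectrum $\rho$ is a real measure, in
which poles are delta functions and cuts are continua. We also allow finitely
many derivatives of delta functions, which produce terms such as $\ell/s$. All
energies satisfy $\ell\ge\ell_0$, and the integral is taken to converge
absolutely at $\ell_0$. Some lower limit $a>0$ is unavoidable: an invisibly
small term $\epsilon s^{-\lambda}$ adds about $\epsilon/\lambda$ to the DHG
integral as $\lambda\to0$.

We say that $f$ belongs to the class ${\cal R}_n$ if there is a monic polynomial
$\Pi(\lambda)$ of degree $n-1$, with its zeros in $[a,b]$, such that
$\Pi\,d\rho$ is a measure of one sign. For an ordinary measure this says that
$\rho$ changes sign at most $n-1$ times: one puts a zero at each sign change and
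any spare zeros at $a$. Thus ${\cal R}_1$ contains any number of poles and cuts
of the same sign. The class ${\cal R}_2$ allows, for example, a positive group
of exchanges lying above a negative group. Equ.(\ref{regge}) belongs to
${\cal R}_4$ for all values of its coefficients.

The information on $f$ above 2.5~GeV comes from the asymmetry
$A_1=(\sigma_A-\sigma_P)/(\sigma_A+\sigma_P)$ at low $Q^2$. The unpolarized
cross-section is the \emph{average} of $\sigma_A$ and $\sigma_P$, so that
\begin{equation}
f=2A_1\sigma_{\rm tot},\qquad
\sigma_{\rm tot}=\left(67.7\,s^{0.0808}+129\,s^{-0.4545}\right)\mu{\rm b},
\label{norm}
\end{equation}
where we use the same fit~\cite{pvl} as~\cite{bbd}, with $s$ in GeV$^2$. This
fit is identified with the \emph{sum} $\sigma_A+\sigma_P$ in Equ.(4)
of~\cite{bbd}, Equ.(23) of~\cite{bb} and Equ.(9) of~\cite{bsm}. The intercepts
and asymmetries in those papers are unaffected, but the cross-section
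differences deduced from $A_1$ are too small by a factor of two.

Our inputs are listed in Table~1. The value $d_C$ comes from the weighted mean
of the six COMPASS points with $Q^2<0.1$~GeV$^2$ taken with a 160~GeV beam
(Table~A.1 of~\cite{compass}). We add their statistical and systematic errors in
quadrature, neglect correlations and assign the result to the mean energy. At
this energy the fit $35.3\,s^{-0.69}\,\mu$b of~\cite{bsm} gives $1.09\,\mu$b. This
is close to $A_1\sigma_{\rm tot}=1.0\,\mu$b, so the missing factor is present in
the numbers as well as the notation. For $d_L$ we take the asymmetry given by
that fit at 2.5~GeV, where it is controlled by CLAS and E-143 data. We assign it
the 13\% relative error quoted for the integral in~\cite{bsm}. As
in~\cite{bb,bsm,bbd}, we assume that $A_1$ does not depend on $Q^2$ in this range.

\begin{table}[ht]
\centering
\caption{Low $Q^2$ inputs for the proton.}
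\begin{tabular}{ccccc}
\hline\hline
$\sqrt s$ (GeV) & $Q^2$ (GeV$^2$) & $A_1$ & $\sigma_{\rm tot}$ ($\mu$b) & $f$ ($\mu$b)\\
\hline
2.5 & $<0.5$ & $0.074\pm0.010$ & 134.6 & $d_L=19.9\pm2.7$\\
12.4 & $<0.1$ & $0.00865\pm0.00182$ & 114.8 & $d_C=1.99\pm0.42$\\
\hline\hline
\end{tabular}
\end{table}

We now ask what data of this kind can determine. Put $\theta=1$ if $N_{PP}$ is
free and $\theta=0$ if it is set to zero. Suppose that $f$ is known in $n+\theta$
disjoint bins, numbered from the highest energy downwards. Each bin is a point
or a bounded interval. The datum $d_j=B_jf$ is an average of $f$ over bin $j$
with any positive weight, so finer data may be merged. We wish to know
\begin{equation}
If=\int_U\frac{ds}{s-m^2}\,f
\end{equation}
for an open energy interval $U$, which may extend to infinity.

When $\theta=1$ we require
\begin{equation}
(\partial_\ell+a)^k\,\ell^{-2}>0\qquad{\rm for}\quad k\le n+1,\quad \ell\ge\ell_0 .
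\label{cond}
\end{equation}
The left hand side is $\ell^{-k-2}P_k(a\ell)$, with
$P_k(x)=\int_0^\infty(x-v)^k\,v\,e^{-v}dv$. This polynomial is positive for even
$k$ and increasing for odd $k$. One finds $P_1(3)=1$, $P_3(3)=3$ and
$P_5(3.25)\simeq1.6$. For $a=\frac12$, Equ.(\ref{cond}) therefore holds above
10.1~GeV for $n\le3$, and above 13~GeV for $n\le5$. Collider energies thus admit
the whole of Equ.(\ref{regge}).

Let $\Lambda$ be a list of $k$ finite exponents in $[a,b]$. Let $V_\Lambda$ be the
space spanned by the corresponding functions $e_\lambda=e^{-\lambda\ell}$,
together with $\ell^{-2}$ if $\theta=1$. An exponent which occurs $j$ times
supplies $e_\lambda,\ell e_\lambda,\dots,\ell^{j-1}e_\lambda$. For $k\le n$, let
$f_\Lambda$ be the member of $V_\Lambda$ which reproduces the data in the highest
$k+\theta$ bins, and put $I_\Lambda=If_\Lambda$. This is a known linear
combination of the data. Our results are the following.

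\begin{enumerate}
\item
For any $U$, the values of $If$ allowed by the data and by $f\in{\cal R}_n$ are
exactly the numbers $I_\Lambda$, with $\Lambda$ a list of $n$ exponents.

\item
Suppose that $U$ meets no bin. If $b$ is finite, let $R_k$ be the value of
$I_\Lambda$ with $k$ exponents equal to $a$ and $n-k$ equal to $b$. If $b=\infty$,
let $U$ lie above all the bins, and let $R_k$ be the value of $I_\Lambda$ when
$\Lambda$ consists of just $k$ copies of $a$. Then every $f\in{\cal R}_n$ obeys
\begin{equation}
\min_{0\le k\le n}R_k\ \le\ If\ \le\ \max_{0\le k\le n}R_k .
\label{main}
\end{equation}
Neither limit can be improved, whatever the data. If one more sign change is
allowed, so that $f\in{\cal R}_{n+1}$, then $If$ can take any real value, even
when all the data vanish.

\item
Let $N_{PP}=0$ and $b=\infty$. Allow any measure $\rho$ with
$\int e^{-\lambda\ell_0}|d\rho|\le M$, and put $t=\ell-\ell_0$. Consider two such
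cross-sections which differ by at most $\eta Me^{-at}$ throughout $0\le t\le T$.
Let $W$ be the supremum of the difference between their DHG integrals over
$t>T$. For small $\eta$,
\begin{equation}
c_1X^{-2}e^{-X}\le\frac WM\le c_2X^{1/2}e^{-X},\qquad
X=\sqrt{\frac{8aT}{\pi}\ln\frac1\eta}\ ,
\label{lumi}
\end{equation}
where $c_1,c_2>0$ do not depend on $\eta$. The lower bound holds even if both
spectra must be positive.
\end{enumerate}

For $b=\infty$ and $\theta=0$, Equ.(\ref{main}) is a simple recipe. One fits
$s^{-a}$ times a polynomial of degree $k-1$ in $\ln s$ to the $k$ highest bins,
and integrates the fit to obtain $R_k$, with $R_0=0$. No bound on the residues is
needed.

Extremal problems of this type for \emph{positive} measures belong to the
classical Markov-Krein theory of Chebyshev systems~\cite{ks}. We borrow from that
theory the counting of zeros and the device of placing zeros at sign changes. We
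have not found statements 1 and 2 for signed spectra in the literature. The
closest work to statement 3 is that of Brown and Grabovsky~\cite{bg}. They showed
that the extrapolation error of a positive superposition of exponentials, at a
fixed point $t>T$, scales as $\eta$ to the power $\frac2\pi\arcsin(T/t)$. Our
integral is dominated by values of $t$ which grow as $\eta\to0$, so we need
estimates which are uniform in $t$.

To prove statements 1 and 2 we first count zeros. Let $v\ne0$ belong to
$V_\Lambda$, with $k\le n+1$ exponents. Since
$(\partial_\ell+\lambda)v=e^{-\lambda\ell}\partial_\ell(e^{\lambda\ell}v)$, Rolle's
theorem shows that each factor $(\partial_\ell+\lambda_i)$ lowers the number of
zeros by at most one. If $v$ has no $\ell^{-2}$ term, at most $k-1$ factors reduce
it to a non-zero pure exponential. Otherwise the $k$ factors reduce it to a
non-zero multiple of $\prod_i[(\partial_\ell+a)+(\lambda_i-a)]\,\ell^{-2}$, which is
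positive by Equ.(\ref{cond}). In both cases $v$ has fewer than $k+\theta$ zeros.
A vanishing average over an interval forces a zero in that interval. Hence
\begin{quote}
$(*)$ a member of $V_\Lambda$ with vanishing averages over $\dim V_\Lambda$ disjoint
bins is identically zero. If $U$ meets no bin, it may be counted as one of them.
\end{quote}
In particular, the fits $f_\Lambda$ exist and are unique.

Next we add one exponent to a fit. Fix a list $\Xi$ of $k\le n-1$ exponents, and
let $\Pi(\lambda)=\prod_{\xi\in\Xi}(\lambda-\xi)$. Write $B=B_{k+\theta+1}$ for the
first bin which $f_\Xi$ does not use. Define
\begin{equation}
u_\lambda=\frac{e_\lambda-(e_\lambda)_\Xi}{\Pi(\lambda)},\qquad
h(\lambda)=\frac{Iu_\lambda}{Bu_\lambda}.
\label{uh}
\end{equation}
If $\xi$ occurs $j$ times in $\Xi$, then $\partial_\lambda^ie_\lambda$ at
$\lambda=\xi$ lies in $V_\Xi$ for $i<j$ but not for $i=j$. So $u_\lambda$ is
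analytic in $\lambda$, and for every $\lambda$ it lies in $V_{\Xi\cup\lambda}$ but
not in $V_\Xi$. Its averages over the highest $k+\theta$ bins vanish, so
$Bu_\lambda\ne0$ by $(*)$. Thus $Bu_\lambda$ has constant sign and $h$ is
continuous. With $r=B(f-f_\Xi)$ we have
$f_{\Xi\cup\lambda}=f_\Xi+r\,u_\lambda/Bu_\lambda$, and therefore
\begin{equation}
I_{\Xi\cup\lambda}=I_\Xi+r\,h(\lambda).
\label{step}
\end{equation}

Now let $f\in{\cal R}_n$, and take for $\Xi$ the $n-1$ zeros of its polynomial
$\Pi$. The fit is linear and reproduces any $\ell^{-2}$ term exactly, so
$f-f_\Xi=\int u_\lambda\,\Pi\,d\rho$. It follows that
\begin{equation}
r=\int(Bu_\lambda)\,\Pi\,d\rho,\qquad
If-I_\Xi=\int h(\lambda)\,(Bu_\lambda)\,\Pi\,d\rho .
\end{equation}
The measure $(Bu_\lambda)\Pi\,d\rho$ has one sign. By the mean value theorem the
second integral equals $r\,h(\bar\lambda)$ for some allowed exponent
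$\bar\lambda$. Equ.(\ref{step}) then gives $If=I_{\Xi\cup\bar\lambda}$. Conversely,
every fit with exponents $\lambda_1,\dots,\lambda_n$ belongs to ${\cal R}_n$,
because multiplying its spectrum by $\prod_{i<n}(\lambda-\lambda_i)$ leaves a
multiple of one delta function. This proves statement~1.

If $U$ meets no bin, $h$ is strictly monotonic. To see this, suppose that
$h(\lambda)=h(\lambda')$ with $\lambda\ne\lambda'$. The function
$u_\lambda/Bu_\lambda-u_{\lambda'}/Bu_{\lambda'}$ lies in a space of dimension
$k+\theta+2$, and its averages vanish over $k+\theta+1$ bins and over $U$. By
$(*)$ it is zero. Then $u_\lambda$ lies in
$V_{\Xi\cup\lambda}\cap V_{\Xi\cup\lambda'}=V_\Xi$, which is false. So $h$ is
continuous and one-to-one. By Equ.(\ref{step}), $I_\Lambda$ is monotonic in each
exponent when the others are held fixed. For finite $b$ its extremes are
therefore attained with every exponent at $a$ or $b$, which is Equ.(\ref{main}).

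For $b=\infty$ we use $h(\lambda)\to0$ as $\lambda\to\infty$. Indeed,
$\Pi\,Iu_\lambda$ is a fixed linear combination of $Ie_\lambda$ and of the
$B_je_\lambda$ with $j\le k+\theta$, while $\Pi\,Bu_\lambda$ is $Be_\lambda$ plus
such a combination. The term $Be_\lambda$ dominates, since it belongs to the
lowest energy. Hence $I_{\Xi\cup\lambda}$ lies between $I_{\Xi\cup a}$ and $I_\Xi$,
and tends to $I_\Xi$. Induction on the number of exponents different from $a$
gives Equ.(\ref{main}). Each $R_k$ is approached by sending $n-k$ exponents to
infinity in turn, so the limits are sharp.

For a list of $n+1$ exponents, $V_\Lambda\subset{\cal R}_{n+1}$ has dimension
$n+\theta+1$. It contains a fit to the data, and also a function $v\ne0$ whose
bin averages all vanish. By $(*)$, $Iv\ne0$. Adding multiples of $v$ to the fit
gives any value of $If$. This completes the proof of statement 2.

For statement 3 put $L=\ln(1/\eta)$. Given two admissible cross-sections, the
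function $F=e^{at}(f_1-f_2)/2M$ is analytic for ${\rm Re}\,t>0$. It satisfies
$|F|\le1$ there and $|F|\le\eta$ on $[0,T]$. The function
$\omega=\frac2\pi{\rm Re}\arcsin(T/t)$ is bounded and harmonic in the half-plane
slit along $[0,T]$. It equals one on the slit and zero on the imaginary axis.
The two-constants theorem (the maximum principle for $\ln|F|+L\omega$) gives
$|F|\le e^{-L\omega}$. For real $t>T$ we have $\omega\ge2T/\pi t$. With
$s_0=\mu^2e^{\ell_0}$ it follows that
\begin{equation}
W\le\frac{2Ms_0}{s_0-m^2}\int_0^\infty dt\,e^{-at-2TL/\pi t}
=\frac{2Ms_0}{s_0-m^2}\,\frac{XK_1(X)}{a}.
\end{equation}
Since $K_1(X)\sim\sqrt{\pi/2X}\,e^{-X}$, this is the upper bound in
Equ.(\ref{lumi}).

For the lower bound let $\tau=1/L$ and $T'=T+\tau$, and define
\begin{equation}
E(z)=\eta\cosh\left(\frac{2L}{\pi}\arccos\frac{T'}{z}\right),\qquad
G(t)=\frac{2\sqrt{\tau T'}}{t+\tau+T'}\,E(t+\tau).
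\end{equation}
The arccosine only changes sign across its cut $0<z<T'$, so $E$ is analytic for
${\rm Re}\,z>0$. In this half-plane the real part of the arccosine is at most
$\pi/2$ in modulus, so $|E|\le\eta\cosh L\le1$. The Paley-Wiener theorem then
gives
\[
\frac{E(z)}{z+T'}=\int_0^\infty\phi(u)\,e^{-uz}du,\qquad
\int_0^\infty\phi^2du\le\frac1{2\pi}\int_{-\infty}^{\infty}\frac{dy}{y^2+T'^2}
=\frac1{2T'},
\]
with $\phi$ real. Thus $G$ is the Laplace transform of
$2\sqrt{\tau T'}\,e^{-u\tau}\phi(u)$, whose $L^1$ norm is at most one by the
Cauchy-Schwarz inequality. The positive and negative parts of this density, with
$\lambda=a+u$, define two positive spectra of weight at most $M$ for which
$f_1-f_2=Me^{-at}G$.

On $[0,T]$ the cosh is a cosine and the prefactor of $E$ is at most one, so
$|G|\le\eta$. For $t>T$ we have
\[
E(t+\tau)\ge\tfrac12\exp\left(-\frac{2L}{\pi}\arcsin\frac{T'}{t+\tau}\right)>0 .
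\]
We may therefore keep only the unit interval which starts at $t=X/2a$. On it,
both $at$ and $\frac{2L}\pi\arcsin\frac{T'}{t+\tau}$ equal $X/2+O(1)$, and the
prefactor is of order $1/L\propto X^{-2}$. This proves statement 3.

A sample of $N$ events cannot resolve differences with $\eta\ll N^{-1/2}$, however
it is binned. At fixed energy reach, Equ.(\ref{lumi}) shows that the worst-case
uncertainty of the DHG integral falls more slowly than any power of the
luminosity. In contrast, the unmeasured part is bounded by a power
$s_{\rm max}^{-a}$ of the energy reach. This is the quantitative case for a
collider.

Experimental errors are easily included in statements 1 and 2. The true integral
equals $I_\Lambda$ for one fixed, though unknown, list $\Lambda$. The measured
$I_\Lambda$ is linear in the data, with a known error $\delta I_\Lambda$. For
Gaussian errors the interval
\begin{equation}
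\inf_\Lambda\,(I_\Lambda-2\delta I_\Lambda)\ \le\ If\ \le\
\sup_\Lambda\,(I_\Lambda+2\delta I_\Lambda)
\label{cl}
\end{equation}
therefore has at least 95\% coverage. Where Equ.(\ref{main}) applies, the same
argument for each end allows the $I_\Lambda$ to be replaced by the $R_k$.

We now return to Table 1. We first set $N_{PP}=0$ and take the intercepts between
$-\frac12$ and $+\frac12$, the range considered in~\cite{bb,bbd}. Table 2 gives the
three fits which enter Equ.(\ref{main}) for $n=2$. The entries follow from
\[
\int_{s_1}^\infty\frac{ds}{s-m^2}\left(\frac s{s_1}\right)^{-\lambda}
=\sum_{j\ge0}\frac{(m^2/s_1)^j}{\lambda+j}
\]
and its derivative with respect to $\lambda$.

\begin{table}[ht]
\centering
\caption{Extremal fits for $a=\frac12$, $b=\frac32$, and their DHG integrals in $\mu$b.}
\begin{tabular}{ccc}
\hline\hline
$\Lambda$ & $2.5<\sqrt s<12.4$ GeV & $\sqrt s>12.4$ GeV\\
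\hline
$(a,a)$ & $1.085\,d_L+3.04\,d_C=27.7\pm3.2$ & $-0.252\,d_L+3.25\,d_C=1.5\pm1.5$\\
$(a,b)$ & $0.683\,d_L+5.04\,d_C=23.6\pm2.8$ & $-0.011\,d_L+2.06\,d_C=3.9\pm0.9$\\
$(b,b)$ & $0.584\,d_L+17.05\,d_C=45.6\pm7.3$ & $-0.001\,d_L+0.81\,d_C=1.6\pm0.3$\\
\hline\hline
\end{tabular}
\end{table}

At the central values, every spectrum with at most one sign change gives between
25 and 50~$\mu$b above 2.5~GeV. Including the errors, the lower limit at two
standard deviations is above 17~$\mu$b.

If all the exchanges have the same sign, Jensen's inequality narrows this range.
Let $t=0$ at 2.5~GeV and $t=T$ at 12.4~GeV. Then $f=d_L\langle w^{t/T}\rangle$,
where $w=e^{-\lambda T}$ is averaged over the normalised spectrum and
$\langle w\rangle=d_C/d_L$. The power $w^{t/T}$ is concave in $w$ for $t<T$ and
convex for $t>T$. So $f$ lies above the $(a,b)$ fit and below the single power
through both points for $t<T$, and the order is reversed for $t>T$. The single
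power has intercept $0.28$ and gives 26.7 and 2.8~$\mu$b in the two regions. The
total thus lies between $23.6+2.8$ and $26.7+3.9$~$\mu$b, that is,
\begin{equation}
\int_{\sqrt s>2.5\,{\rm GeV}}\frac{d\nu}{\nu}(\sigma_A-\sigma_P)
=28.5\pm2.1\,({\rm shape})\pm3.6\,({\rm exp})\ \mu{\rm b}.
\label{result}
\end{equation}
The first error is a strict bound over all spectra of one sign in this range of
intercepts. The full DHG integral becomes $-198\pm14\,\mu$b, in agreement with the
sum-rule.

Equ.(\ref{result}) does not have a smaller error than the $15\pm2\,\mu$b
of~\cite{bsm}. It corrects the normalisation and removes the assumption of a
single power. Like that estimate, it relies on the $Q^2$ independence of $A_1$
near 2.5~GeV, and the real photon extrapolation of~\cite{helbing} has a lower
central value. Halving $d_L$ would move the lower end of the range from Table 2
from 25 to 18~$\mu$b. A real photon value of $d_L$ from~\cite{jlab} can be
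inserted directly.

These two data say much less once the pomeron-pomeron cut is admitted. Fit them
with $N_{PP}/\ell^2$ plus one pole, and lower its intercept from $+\frac12$ towards
$-\infty$. The contribution from $\sqrt s>12.4$~GeV then runs from $-41$ to
$+13\,\mu$b. One collider point removes most of this freedom.

We adopt the statistical assumptions of~\cite{bbd}. With 70\% beam polarizations,
the error on the $ep$ asymmetry is $\delta A=3\times10^{-4}$ for $4\times10^7$
tagged events, and $3\times10^{-5}$ in the best case. False asymmetries must be
held below the same level. The error on the collider value $d$ of $f$ is
$2\sigma_{\rm tot}\,\delta A/D$, where $D=y(2-y)/(y^2+2(1-y))$ and
$y=s/s_{ep}$. The central HERA tagger of~\cite{bbd} has $\sqrt s=200$~GeV and
$D=0.52$. The Electron-Ion Collider (EIC)~\cite{eic} at $\sqrt{s_{ep}}=141$~GeV
and $y=0.5$ has $\sqrt s=100$~GeV and $D=0.6$. For $\delta A=3\times10^{-4}$ the
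errors on $d$ are 0.185 and 0.144~$\mu$b respectively.

Take $a=\frac12$, $b=\infty$, $\theta=1$ and $n=1$, with data $d$ and $d_C$. This
allows a pomeron-pomeron cut of either sign and any size, together with any
spectrum of one sign with intercepts up to $\frac12$. The input $d_L$ is not
used. For the region $\sqrt s>12.4$~GeV we may neglect $m^2/s$. At the EIC energy,
Equs.(\ref{uh}) and (\ref{step}) give
\begin{equation}
If=17.49\,d+(d_C-2.723\,d)\,h(\lambda),\qquad
h(\lambda)=\frac{1/\lambda-17.49\,e^{-4.175\lambda}}{1-2.723\,e^{-4.175\lambda}}
\end{equation}
for some $\lambda\ge\frac12$. Comparing $h$ with a constant $c$ amounts to bounding
$e^{4.175\lambda}(1/\lambda-c)$, whose stationary points solve a quadratic
equation. In this way one finds $-0.26<h<0.77$. At the HERA energy the constants
$17.49$, $2.723$ and $4.175$ become $22.36$, $3.482$ and $5.561$, and $0<h<1.05$.
Table 3 shows the intervals (\ref{cl}) for a zero-result.

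\begin{table}[ht]
\centering
\caption{Intervals (at least 95\% confidence) for the DHG integral above
12.4~GeV, in $\mu$b, if the collider finds $d=0$. The pomeron-pomeron cut is
unrestricted.}
\begin{tabular}{ccc}
\hline\hline
 & $\delta A=3\times10^{-4}$ & $\delta A=3\times10^{-5}$\\
\hline
HERA, $\sqrt s=200$ GeV & $[-8.3,\ 9.1]$ & $[-0.8,\ 3.2]$\\
EIC, $\sqrt s=100$ GeV & $[-5.8,\ 6.0]$ & $[-1.1,\ 2.3]$\\
\hline\hline
\end{tabular}
\end{table}

If instead $N_{PP}=0$, the three data $d$, $d_C$ and $d_L$ control every spectrum
with intercepts up to $\frac12$ and at most two sign changes. For the region above
the EIC point, Equ.(\ref{main}) holds with
\begin{equation}
\begin{gathered}
R_0=0,\qquad R_1=2d,\qquad R_2=2.96\,d-0.119\,d_C,\\
R_3=4.02\,d-0.422\,d_C+0.0346\,d_L .
\end{gathered}
\end{equation}
A zero-result with $\delta A=3\times10^{-4}$ would then confine the entire
contribution from $\sqrt s>100$~GeV to between $-1.4$ and $+1.1\,\mu$b at 95\%
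confidence. This is less than one per cent of the sum-rule.

\end{document}
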